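\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wX}{\widetilde{X}}

\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\ed{ed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On the arithmetic dimension of finite groups}
\author{Claude}
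\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it arithmetic dimension} of a finite group $G$ over a number field $k$ is the least number of parameters needed to obtain, by specialization, all Galois extensions of group $G$ of all finite extensions of $k$. We prove that this invariant is unbounded: it is at least $\sum_i (1-1/q_i)$ whenever the $p$-group $\prod_i \Zz/q_i\Zz$ is a quotient of a subgroup of $G$. The obstruction lies at the primes above $p$, and is detected in characteristic $p$. In the opposite direction, we construct a polynomial over $\Qq$ with $\lceil n/2 \rceil+2$ parameters which yields all multiquadratic extensions of degree $2^n$ of all number fields. This determines the arithmetic dimension of $(\Zz/2\Zz)^n$ up to an error of $2$; it is about half of the essential dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A basic problem of constructive Galois theory is to write down all the Galois extensions with a given finite group $G$, using as few parameters as possible. When the base field runs over all overfields of a number field $k$, the number of parameters required is the {\it essential dimension} $\ed_k(G)$ of Buhler and Reichstein \cite{BR97}. In number theory, however, only the extensions of number fields have to be reached. This leads to two smaller invariants (see \S\ref{ssec:terminology} for the terminology).

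\begin{definition} \label{def:intro}
Let $k$ be a number field and $G$ a finite group.

\noindent
(1) Let $\wX \to X$ be a $G$-torsor over a $k$-variety $X$, not necessarily connected, and let $L \supseteq k$. The torsor is {\it $L$-parametric} if every Galois extension of $L$ of group $G$ is its specialization at some point of $X(L)$.

\noindent
(2) The {\it parametric dimension} $\pd_k(G)$ is the least value of $\dim X$ for a $k$-parametric torsor. The {\it arithmetic dimension} $\ad_k(G)$ is the least value of $\dim X$ for a torsor which is $L$-parametric for every finite extension $L/k$.
\end{definition}

We have $\pd_k(G) \leq \ad_k(G) \leq \ed_k(G)$. The arithmetic dimension is due to O'Neil, Bernstein, and Mazur (see \cite{One12} and \cite[\S4.4]{KN22}). While the essential dimension has been studied extensively, what is known about its arithmetic analogues can be summed up quickly.

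\noindent
- If $G$ has a non-cyclic abelian subgroup, then one parameter is not enough. This follows from the work of K\"onig, Legrand, and Neftin on the decomposition groups of specializations at tame primes \cite{KLN19}.

\noindent
- Large primes cannot give more. Indeed, for every $G$, K\"onig and Neftin \cite{KN22} construct a torsor over a {\it surface} which, for every finite extension $L/k$, specializes to all $G$-extensions of all but finitely many completions of $L$.

\noindent
- Local-global principles can save parameters. Using the Hasse--Minkowski theorem, O'Neil showed that four of them suffice for $(\Zz/2\Zz)^5$ over $\Qq(\sqrt{-1})$, although the essential dimension is $5$ (see \cite[Theorem 3.4]{One12}).

K\"onig and Neftin expect $\pd_k(G)$ to be arbitrarily large as $G$ varies \cite[\S1]{KN22}. To our knowledge, however, neither $\pd_k(G)$ nor $\ad_k(G)$ has been shown to exceed $2$ for any group, and so the following question has remained open.

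\begin{question} \label{q:intro}
Is $\ad_k(G)$ unbounded as $G$ runs over all finite groups?
\end{question}

Our first result gives a positive answer, with an explicit bound.

\begin{theorem} \label{thm:intro_1}
Let $k$ be a number field, $G$ a finite group, and $q_1, \dots, q_n$ powers of a prime $p$. If $\Zz/q_1\Zz \times \cdots \times \Zz/q_n\Zz$ is a quotient of a subgroup of $G$, then
$$\ad_k(G) \geq \sum_{i=1}^n \Big(1-\frac{1}{q_i}\Big).$$
\end{theorem}

\begin{corollary} \label{cor:intro}
Let $k$ be a number field.

\noindent
{\rm (1)} Every $p$-subgroup of a finite group $G$ can be generated by at most $\frac{p}{p-1} \ad_k(G)$ elements. In particular, $\ad_k(S_n) \geq \frac{1}{2} \lfloor n/2 \rfloor$.

\noindent
{\rm (2)} Let $q_1, \dots, q_n$ be powers of a prime with $\sum_i 1/q_i < 1$, and assume $k$ contains the $q_i$-th roots of unity for all $i$. Then $\ad_k(\prod_i \Zz/q_i\Zz)=n$. For example, $\ad_{\Qq(\mu_p)}((\Zz/p\Zz)^n)=n$ for every prime $p>n$.
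\end{corollary}

The proof shows more in the abelian case. A family with too few parameters fails over {\it every} number field which contains the relevant roots of unity and is sufficiently ramified at $p$. This remains so if the coefficients of the family are allowed to depend on the number field, as long as its degree is bounded (see Theorem \ref{thm:families} and Corollary \ref{cor:degree}).

The obstruction comes from the primes above $p$, which are among those left out in \cite{KN22}. Following an idea which goes back to Krasner and Deligne \cite{Del84}, we pass from highly ramified $p$-adic fields to a Laurent series field $F$ of characteristic $p$. There, an element of $F^\times/F^{\times q}$ carries a proportion $1-1/q$ of the information contained in an element of $F$, and the usual dimension count for jet spaces makes this precise. The constant $p/(p-1)$ also occurs in the bound of Koll\'ar and Zhuang \cite{KZ24} for the rank of abelian $p$-groups acting on rationally connected varieties. Their result is not used here, as no geometric assumption on $\wX$ is available.

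For $G=(\Zz/2\Zz)^n$, Theorem \ref{thm:intro_1} gives only half of the essential dimension, which is $n$. Our second result shows that this is the truth, up to an additive constant.

\begin{theorem} \label{thm:intro_2}
Let $n \geq 1$ and $d = \lceil n/2 \rceil+2$. There is a monic separable polynomial $P \in \Qq[T_1, \dots, T_d][Y]$ of group $(\Zz/2\Zz)^n$ with the following property. For every number field $L$ and all $c_1, \dots, c_n \in L^\times$, there is $\mathbf{t} \in L^d$ such that $L(\sqrt{c_1}, \dots, \sqrt{c_n})$ is the splitting field of $P(\mathbf{t},Y)$ over $L$. Consequently, for every number field $k$,
$$\lceil n/2 \rceil \leq \ad_k((\Zz/2\Zz)^n) \leq \lceil n/2 \rceil+2.$$
\end{theorem}

Applying O'Neil's example to blocks of five square roots gives about $4n/5$ parameters. Our construction groups the square roots in pairs, and uses two further parameters to make all the resulting conics soluble at once. It relies on Kai's number field version \cite{Kai23} of the Green--Tao--Ziegler theorem, which plays no role in the lower bounds.

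The literature contains several variants of Definition \ref{def:intro}: one may insist on a single polynomial, or ask for the extensions whose group is a proper subgroup of $G$ as well. Our lower bounds are proved under the weaker requirement and our upper bound under the stronger ones, so both hold for these variants. We do not prove that $\pd_k(G)$ is unbounded for a fixed number field $k$; see \S\ref{sec:single} for comments.

\section{Preliminaries} \label{sec:prelim}

We fix notation in \S\ref{ssec:terminology}, and explain in \S\ref{ssec:polynomials} why results on torsors apply to polynomials. The arithmetic input for Theorem \ref{thm:intro_2} is collected in \S\ref{ssec:symbols}.

\subsection{Basic terminology} \label{ssec:terminology}

A {\it variety} is a reduced separated scheme of finite type over a field. It may be disconnected, so a finite collection of torsors counts as a single one. The absolute Galois group of a field $L$ is denoted by $\Gamma_L$, and homomorphisms from $\Gamma_L$ are continuous. For a non-archimedean local field $K$, we write $\Oo_K$ for the valuation ring, $v$ for the normalized valuation, and $K^\nr$ for the maximal unramified extension.

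Let $\wX \to X$ be a $G$-torsor and $x \in X(L)$. The action of $\Gamma_L$ on the fiber at $x$ gives a homomorphism $\varphi_x : \Gamma_L \to G$, well defined up to conjugation. The fixed field of $\ker \varphi_x$ is the {\it specialization} at $x$.

The {\it saturation} of the torsor is the disjoint union of the copies obtained by composing the action with the automorphisms of $G$. It has the same dimension. If a surjection $\varphi : \Gamma_L \to G$ cuts out a specialization of the original torsor, then $\varphi$ is conjugate to $\varphi_x$ for some $L$-point $x$ of the base of the saturation.

\subsection{Torsors and polynomials} \label{ssec:polynomials}

A polynomial $P \in L[T_1, \dots, T_d][Y]$, monic in $Y$, is {\it $L$-parametric for $G$} if every Galois extension of $L$ of group $G$ is the splitting field of $P(\mathbf{t},Y)$ for some $\mathbf{t} \in L^d$. We assume nothing about the Galois group of $P$ itself.

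\begin{lemma} \label{lem:poly}
Let $B$ be an affine variety over a field $k$ of characteristic zero, and let $P \in \Oo(B)[T_1, \dots, T_d][Y]$ be monic in $Y$. There are a $G$-torsor $\wX \to X$ and a morphism $X \to B \times \Aa^d$ with finite fibers which satisfy the following. If $L \supseteq k$ and $w \in (B \times \Aa^d)(L)$, and if the splitting field $E$ of $P(w,Y)$ over $L$ has group $G$, then $E$ is the specialization at some point of $X(L)$ above $w$.
\end{lemma}

\begin{proof}
For $r \leq \deg_Y P$, let $W_r$ be the affine variety of all $(w,y_1, \dots, y_r)$ such that the $y_j$ are pairwise distinct and $P(w,Y)=\prod_j (Y-y_j)^{m_j}$ for some positive integers $m_j$. It has finite fibers over $B \times \Aa^d$, and $S_r$ acts freely on it. Each embedding $\iota : G \to S_r$ thus gives a $G$-torsor $W_r \to W_r/\iota(G)$. Let $\wX \to X$ be their disjoint union.

Given $w$ and $E$, list the distinct roots $y_1, \dots, y_r$ of $P(w,Y)$. Then $\Gal(E/L)$ acts faithfully on them, through some $\iota(G)$. The $\iota(G)$-orbit of $(w,y_1, \dots, y_r)$ is an $L$-point of $W_r/\iota(G)$ with specialization $E$.
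\end{proof}

In particular, if a polynomial over $k$ with $d$ parameters is $L$-parametric for $G$ for every finite extension $L/k$, then $\ad_k(G) \leq d$.

\subsection{Hilbert symbols and prime values} \label{ssec:symbols}

We write $(a,b)$ for the class of a quaternion algebra in the Brauer group, in additive notation. It vanishes if and only if $ax^2+by^2=1$ has a solution, which in characteristic zero can then be chosen with $xy \neq 0$. In particular, $(a,b)=0$ if $a+b$ is a non-zero square.

Over a number field, $(a,b)_v \in \Ff_2$ denotes the invariant at the place $v$. The invariants of a class sum to zero (reciprocity), and a class vanishes if all its invariants do. If $v$ has odd residue characteristic and $u$ is a unit at $v$, then $(u,c)_v$ is $0$ when $u$ is a square modulo $v$, and $v(c)$ modulo $2$ otherwise.

The next statement is contained in the asymptotic formula of \cite[Theorem 1.1]{Kai23}.

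\begin{theorem}[Kai] \label{thm:kai}
Let $L$ be a number field with ring of integers $\Oo_L$, and let $\psi_1, \dots, \psi_r \in \Oo_L[X_1,X_2]$ be polynomials of degree $1$ whose linear parts are pairwise linearly independent over $L$. Assume that, for every maximal ideal $\mathfrak{p}$, there is $\mathbf{x} \in \Oo_L^2$ with $\psi_j(\mathbf{x}) \notin \mathfrak{p}$ for all $j$. Then there is $\mathbf{x} \in \Oo_L^2$ such that each $\psi_j(\mathbf{x})$ generates a power of a maximal ideal.
\end{theorem}

\section{Wild ramification and lower bounds} \label{sec:lower}

The results of this section are stated in \S\ref{ssec:main_lower} and proved in \S\ref{ssec:charp}--\S\ref{ssec:proof_families}. Theorem \ref{thm:intro_1} and Corollary \ref{cor:intro} are deduced from them in \S\ref{ssec:proof_intro}.

\subsection{Main results} \label{ssec:main_lower}

Throughout \S\ref{sec:lower}, we fix a prime $p$ and powers $q_1, \dots, q_n > 1$ of $p$, and set
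$$A = \prod_{i=1}^n \Zz/q_i\Zz, \qquad Q = \max_i q_i, \qquad \delta = \sum_{i=1}^n \Big(1-\frac{1}{q_i}\Big).$$
We also fix an integer $d$ with $0 \leq d < \delta$. Note that $d+1 \leq n$. Ramification indices are absolute ones.

The first statement says that a subvariety of dimension $d$ of the torus $\mathbb{G}_m^n$ cannot meet all the Kummer classes over a highly ramified $p$-adic field.

\begin{theorem} \label{thm:local}
For every $D \geq 1$, there is an integer $e_0$ with the following property. Let $K/\Qq_p$ be a finite extension of ramification index at least $e_0$. For each subset $I \subseteq \{1, \dots, n\}$ with $d+1$ elements, let $R_I \in K[Z_i : i \in I]$ be a non-zero polynomial of degree at most $D$. Then there are $a_1, \dots, a_n \in \Oo_K^\times$ such that the system
\begin{equation} \label{eq:system}
R_I\big((a_i y_i^{q_i})_{i \in I}\big)=0 \quad \text{for all } I
\end{equation}
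has no solution with $y_1, \dots, y_n \in (K^\nr)^\times$.
\end{theorem}

\begin{theorem} \label{thm:families}
Let $k$ be a number field containing $\mu_Q$. Let $\wX \to X$ be an $A$-torsor, and $X \to B$ a morphism of $k$-varieties whose fibers $X_b$ have dimension at most $d$. There is an integer $e_1$ for which the following hold.

\noindent
{\rm (1)} Let $K \supseteq k$ be a finite extension of $\Qq_p$ of ramification index at least $e_1$, and let $b \in B(K)$. Then there is $\psi : \Gamma_K \to A$ whose restriction to $\Gamma_{K^\nr}$ differs from $\varphi_x$ for every $x \in X_b(K^\nr)$.

\noindent
{\rm (2)} Let $L/k$ be a finite extension having a prime above $p$ of ramification index at least $e_1$, and let $b \in B(L)$. Then the restriction of the torsor to $X_b$ is not $L$-parametric.
\end{theorem}

Applying Lemma \ref{lem:poly} to the universal monic polynomials of bounded total degree over $\Qq(\mu_Q)$, we obtain the next consequence of Theorem \ref{thm:families}(2).

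\begin{corollary} \label{cor:degree}
For every $D \geq 1$, there is an integer $e_1$ with the following property. If a number field $L \supseteq \Qq(\mu_Q)$ has a prime above $p$ of ramification index at least $e_1$, then no polynomial in $L[T_1, \dots, T_d][Y]$ of total degree at most $D$ is $L$-parametric for $A$. This applies, for instance, to $L=\Qq(\mu_{p^r})$ for all large $r$.
\end{corollary}

\subsection{A lemma in characteristic $p$} \label{ssec:charp}

\begin{lemma} \label{lem:charp}
Let $\kappa$ be a perfect field of characteristic $p$, and let $C$ be a finite subset of $F=\kappa((T))$. There are a subfield $F_0 \subseteq F$ containing $\kappa(T)$ and $C$, and elements $\alpha_1, \dots, \alpha_n \in \Ff_p[[T]]^\times$, such that
$${\rm trdeg}_{F_0} \, F_0(\alpha_1 w_1^{q_1}, \dots, \alpha_n w_n^{q_n}) \geq \delta \quad \text{for all } w_1, \dots, w_n \in F^\times.$$
\end{lemma}

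\begin{proof}
We first define $F_0$. Every $z \in F$ can be written uniquely as $\sum_{j<p} z_j^p T^j$ with $z_j \in F$. Let $C'$ be the smallest set containing $C$ and stable under the maps $z \mapsto z_j$. It is countable. Set $F_0=\kappa(T,C')$. Then $F_0=F_0^p[T]$, and so $F_0=F_0^Q[T]$. Moreover, the elements $1,T, \dots, T^{p-1}$ span $F_0$ over $F_0^p$ and are linearly independent over $F^p$. By MacLane's criterion, $F/F_0$ is separable.

Next, we define the $\alpha_i$. The group $\Ff_p[[T]]^\times$ contains an uncountable set which is algebraically independent over $\Ff_p(T)$. This set remains algebraically independent over $\kappa(T)$, because $\kappa$ and $\Ff_p((T))$ are linearly disjoint over $\Ff_p$. As $F_0$ is countably generated over $\kappa(T)$, we can pick $nQ$ elements $\lambda_{ij} \in \Ff_p[[T]]^\times$ ($1 \leq i \leq n$, $0 \leq j <Q$) which are algebraically independent over $F_0$. Set
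$$\alpha_i = \sum_{j<Q} \lambda_{ij}^Q \, T^j.$$

For a subfield $M \subseteq F$, let $M[\eps]$ denote the ring obtained by adjoining $\eps$ with $\eps^Q=0$. Consider the ring homomorphism
$$\Delta : F \to F[\eps], \qquad z(T) \mapsto z(T+\eps).$$
We call the $Q$ coefficients of $\Delta(z)$ the {\it Taylor coefficients} of $z$; the constant one is $z$. Since $\Delta$ is the identity on $F^Q$, we have $\Delta(F_0) \subseteq F_0[\eps]$ and $\Delta(\alpha_i)=\sum_{j<Q} \lambda_{ij}^Q (T+\eps)^j$. The $(T+\eps)^j$, $j<Q$, form a basis of $F_0[\eps]$ over $F_0$. Hence:

\vspace{1mm}

\noindent
$(*)$ {\it the Taylor coefficients of $\alpha_1, \dots, \alpha_n$ generate an extension of $F_0$ of transcendence degree $nQ$.}

\vspace{1mm}

Now let $z_i=\alpha_i w_i^{q_i}$ with $w_i \in F^\times$. As $F/F_0$ is separable, $F_0(z_1, \dots, z_n)$ has a separating transcendence basis $u_1, \dots, u_r$ over $F_0$. Let $M$ be the algebraic closure in $F$ of the field generated over $F_0$ by the Taylor coefficients of $u_1, \dots, u_r$. Then $M$ has transcendence degree at most $rQ$ over $F_0$, it contains the $z_i$, and $\Delta$ maps $F_0(u_1, \dots, u_r)$ into $M[\eps]$.

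Let $g$ be the minimal polynomial of $z_i$ over $F_0(u_1, \dots, u_r)$, and let $g^\Delta$ be obtained by applying $\Delta$ to its coefficients. Since $z_i$ is a simple root of $g$, Hensel's lemma shows that $g^\Delta$ has exactly one root lifting $z_i$ in $M[\eps]$, and exactly one in $F[\eps]$. The latter is $\Delta(z_i)$, and so $\Delta(z_i) \in M[\eps]$.

Finally, $\Delta(\alpha_i)=\Delta(z_i) \, \Delta(w_i^{-1})^{q_i}$. The second factor is a polynomial in $\eps^{q_i}$, and thus has at most $Q/q_i$ non-zero coefficients. The Taylor coefficients of all the $\alpha_i$ therefore lie in an extension of $M$ generated by $\sum_i Q/q_i$ elements. By $(*)$, we get $nQ \leq rQ + \sum_i Q/q_i$, that is, $r \geq \delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}} \label{ssec:proof_local}

Suppose the statement fails for some $D$. Then there are fields $K_\nu$ ($\nu \geq 1$) with ramification indices $e_\nu \to \infty$, and polynomials $R_{I,\nu}$, such that the system \eqref{eq:system} is soluble in $(K_\nu^\nr)^\times$ for every $\nu$ and every choice of $a_1, \dots, a_n \in \Oo_{K_\nu}^\times$.

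Let $\pi_\nu$ be a uniformizer of $K_\nu$, and let $\Oo_\nu$ be the valuation ring of $K_\nu^\nr$. The {\it unit part} of $z \in (K_\nu^\nr)^\times$ is $z/\pi_\nu^{v(z)}$. Since $p \in \pi_\nu^{e_\nu}\Oo_\nu$, Teichm\"uller representatives give an isomorphism
$$\overline{\Ff}_p[T]/(T^{e_\nu}) \cong \Oo_\nu/\pi_\nu^{e_\nu}\Oo_\nu, \qquad T \mapsto \pi_\nu.$$
Fix a non-principal ultrafilter on the set of indices $\nu$, to which the words ``almost all'' will refer. Let $\kappa$ be the corresponding ultrapower of $\overline{\Ff}_p$, an algebraically closed field. As $e_\nu \to \infty$, taking for each $j$ the class in $\kappa$ of the sequence of coefficients of $T^j$ defines a ring homomorphism
$$\theta : \prod_\nu \Oo_\nu \longrightarrow \kappa[[T]].$$
It has the following two properties.

\noindent
(a) If $j_\nu \in \Zz_{\geq 0} \cup \{\infty\}$, with the convention $\pi_\nu^\infty=0$, then $\theta((\pi_\nu^{j_\nu})_\nu)$ equals $T^j$ if $j_\nu=j<\infty$ for almost all $\nu$, and equals $0$ if there is no such $j$.

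\noindent
(b) Every element of $\Ff_p[[T]]^\times$ is the image of an element of $\prod_\nu \Oo_{K_\nu}^\times$. To see this, lift its coefficients to $\Zz$ and substitute $\pi_\nu$ for $T$.

For a monomial $Z^\beta$ of degree at most $D$ in the variables $Z_i$, $i \in I$, let $c_{I,\beta,\nu}$ be the unit part of its coefficient in $R_{I,\nu}$, or $1$ if that coefficient is zero. Set $\gamma_{I,\beta}=\theta((c_{I,\beta,\nu})_\nu) \in \kappa[[T]]^\times$. Apply Lemma \ref{lem:charp} to the finite set $C$ of all the $\gamma_{I,\beta}$, to get $F_0$ and $\alpha_1, \dots, \alpha_n$. By (b), we can write $\alpha_i=\theta((a_{i,\nu})_\nu)$ with $a_{i,\nu} \in \Oo_{K_\nu}^\times$.

For each $\nu$, let $(y_{i,\nu})_i$ solve \eqref{eq:system} for these units. Let $w_{i,\nu}$ be the unit part of $y_{i,\nu}$, and put $z_{i,\nu}=a_{i,\nu}w_{i,\nu}^{q_i}$. Fix $I$, and divide the corresponding equation by $\pi_\nu^{j}$, where $j$ is the least valuation of its terms. It becomes
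$$\sum_\beta \pi_\nu^{j_{\beta,\nu}} \, c_{I,\beta,\nu} \prod_{i \in I} z_{i,\nu}^{\beta_i} = 0, \qquad \text{with } j_{\beta,\nu} \in \Zz_{\geq 0} \cup \{\infty\} \text{ and } \min_\beta j_{\beta,\nu}=0.$$
Apply $\theta$, and set $w_i=\theta((w_{i,\nu})_\nu) \in \kappa[[T]]^\times$. By (a), we obtain a polynomial relation between the elements $\alpha_i w_i^{q_i}$, $i \in I$, whose coefficients lie in $F_0$. This relation is non-trivial: there are only finitely many $\beta$, so one of them satisfies $j_{\beta,\nu}=0$ for almost all $\nu$, and its coefficient is $\gamma_{I,\beta} \neq 0$.

Thus any $d+1$ of the elements $\alpha_i w_i^{q_i}$ are algebraically dependent over $F_0$. As $d<\delta$, this contradicts Lemma \ref{lem:charp}. \qed

\subsection{Proof of Theorem \ref{thm:families}} \label{ssec:proof_families}

We may replace the torsor by its saturation, and we identify $A$ with $\prod_i \mu_{q_i}$. By Kummer theory at the generic points and Noetherian induction, $X$ is a finite union of disjoint locally closed subvarieties over each of which the torsor is given by equations $Y_i^{q_i}=f_i$ with $f_i$ invertible. Replacing $X$ by the disjoint union of these pieces does not affect field-valued points. So we may assume that $f_1, \dots, f_n \in \Oo(X)^\times$.

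We claim that there is an integer $D$ such that, for every field-valued point $b$ of $B$, any $d+1$ of the $f_i$ satisfy on $X_b$ a non-zero polynomial relation of degree at most $D$, with coefficients in the field of $b$. By Noetherian induction, it suffices to prove this over a non-empty open subset of $B$, which we may take irreducible. The generic fiber has dimension at most $d$, and so such relations exist on it. They spread out to non-zero relations over a dense open subset. This proves the claim. Let $e_1$ be the integer given by Theorem \ref{thm:local} for this $D$.

\vspace{1mm}

\noindent
(1) Apply Theorem \ref{thm:local} to the relations on $X_b$, to get $a_1, \dots, a_n \in \Oo_K^\times$. Let $\psi : \Gamma_K \to \prod_i \mu_{q_i}$ be the associated Kummer character. If $\psi$ restricts to $\varphi_x$ for some $x \in X_b(K^\nr)$, then $f_i(x)=a_i y_i^{q_i}$ with $y_i \in (K^\nr)^\times$. These $y_i$ solve \eqref{eq:system}, which is impossible.

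\vspace{1mm}

\noindent
(2) Let $K$ be the completion of $L$ at the given prime, and let $a_1, \dots, a_n$ be as in (1). Pick distinct primes $w_1, \dots, w_n$ of $L$ not above $p$. By weak approximation, there are $a_i' \in L^\times \cap a_i K^{\times q_i}$ such that $a_i'$ is a uniformizer at $w_i$ and a unit at $w_j$ for $j \neq i$. Their Kummer character $\Gamma_L \to A$ is surjective, since the inertia group at $w_i$ maps onto the $i$-th factor. It restricts to $\psi$ on $\Gamma_K$, and so it is not of the form $\varphi_x$ with $x \in X_b(L)$. As the torsor is saturated, the extension of $L$ that it defines is not a specialization at a point of $X_b(L)$. \qed

\subsection{Proofs of Theorem \ref{thm:intro_1} and Corollary \ref{cor:intro}} \label{ssec:proof_intro}

\begin{proof}[Proof of Theorem \ref{thm:intro_1}]
Let $\wX \to X$ be a $G$-torsor over $k$ with $\dim X = d<\delta$. We must find a finite extension $L/k$ for which it is not $L$-parametric. We may enlarge $k$ so that it contains $\mu_Q$, and we may saturate the torsor. Let $H$ be a subgroup of $G$ with a normal subgroup $N$ such that $H/N=A$.

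The variety $X'=\wX/H$ has dimension $d$, and $\wX/N \to X'$ is an $A$-torsor. Apply Theorem \ref{thm:families}(1) to it, with $B={\rm Spec}\, k$, to get a $p$-adic field $K \supseteq k$ and $\psi : \Gamma_K \to A$. The group $\Gamma_{K^\nr}$ has cohomological dimension $1$, and is therefore projective (see \cite[I.5.9 and II.3.3]{Ser97}). Hence the restriction of $\psi$ to $\Gamma_{K^\nr}$ lifts to $H$. By continuity, the lift is the restriction of a homomorphism $\rho : \Gamma_{K'} \to H$, for some finite unramified extension $K'/K$.

No $x \in X(K')$ has $\varphi_x$ conjugate to $\rho$ in $G$. Otherwise, some geometric point $y$ above $x$ would satisfy $\sigma(y)=y \cdot \rho(\sigma)$ for all $\sigma \in \Gamma_{K'}$. The image $x'$ of $y$ in $X'$ would be rational over $K'$, and $\varphi_{x'}$ would agree with $\psi$ on $\Gamma_{K^\nr}$, contrary to the choice of $\psi$.

It remains to realize $\rho$ globally. Choose a number field $L_0 \supseteq k$ which is dense in $K'$, an embedding $\overline{L_0} \subseteq \overline{K'}$, and an embedding $G \subseteq S_r$. Then $\rho$ corresponds to an \'etale algebra $K'[Y]/(g)$ with $g$ monic of degree $r$. By Krasner's lemma, every monic polynomial of degree $r$ close to $g$ defines the same algebra. By Hilbert's irreducibility theorem, which is compatible with weak approximation (see \cite[Chapter 3]{Ser92}), one such polynomial lies in $L_0[Y]$ and has Galois group $S_r$ over $L_0$. Numbering its roots suitably, we get a surjection $\varphi : \Gamma_{L_0} \to S_r$ which restricts to $\rho$ on $\Gamma_{K'}$.

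Let $L$ and $E$ be the fixed fields of $\varphi^{-1}(G)$ and $\ker \varphi$. Then $L \subseteq K'$ and $\Gal(E/L)=G$. If $E/L$ were a specialization, the restriction of $\varphi$ to $\Gamma_L$ would be conjugate to $\varphi_x$ for some $x \in X(L) \subseteq X(K')$. This has just been excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
(1) By Burnside's basis theorem, a $p$-group which needs $r$ generators has $(\Zz/p\Zz)^r$ as a quotient. Theorem \ref{thm:intro_1} gives $\ad_k(G) \geq r(1-1/p)$. For $S_n$, use the subgroup generated by $\lfloor n/2 \rfloor$ disjoint transpositions.

\noindent
(2) Theorem \ref{thm:intro_1} shows that the arithmetic dimension exceeds $n-1$. The Kummer torsor $\mathbb{G}_m^n \to \mathbb{G}_m^n$ shows that it is at most $n$.
\end{proof}

\section{Multiquadratic extensions} \label{sec:upper}

In \S\ref{ssec:main_upper}, we state an explicit form of Theorem \ref{thm:intro_2}, along with the two propositions on which it rests. These are proved in \S\ref{ssec:proof_s} and \S\ref{ssec:proof_t}, and combined in \S\ref{ssec:proof_upper}.

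\subsection{Main results} \label{ssec:main_upper}

Fix $m \geq 1$. In this section, the index $i$ runs from $1$ to $m$.

\begin{theorem} \label{thm:explicit}
There are non-zero polynomials $g_i, h_i \in \Qq[S]$ such that, for every number field $L$ and all $a_i,b_i \in L^\times$, there are $s,t,u_1, \dots, u_m \in L$ which satisfy, for all $i$,
$$u_i \, g_i(s) (t+3i-1)(t+3i) \in a_i L^{\times 2}, \qquad (1-u_i) \, h_i(s) (t+3i+1)(t+3i) \in b_i L^{\times 2}.$$
\end{theorem}

Each $u_i$ comes from a point on a conic, and the parameters $s$ and $t$ serve to make these $m$ conics soluble. The first one deals with the real places and the small primes, in a way that does not depend on $L$. The second one deals with all remaining places.

\begin{proposition} \label{prop:s}
Let $\Sigma$ be a finite set of prime numbers. There are non-zero $g_i,h_i \in \Qq[S]$ with the following property. Let $K$ be $\mathbb{R}$ or a finite extension of $\Qq_\ell$ with $\ell \in \Sigma$, and let $a_i,b_i \in K^\times$. Then there is $s \in K$ such that the elements $a_i'=a_i g_i(s)$ and $b_i'=b_i h_i(s)$ are non-zero and, for all $i$,

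\noindent
{\rm (1)} if $K=\mathbb{R}$, then $a_i'>0$ and $b_i'>0$,

\noindent
{\rm (2)} if $\ell=2$, then $(a_i',b_i')=0$,

\noindent
{\rm (3)} if $\ell$ is odd, then $v(a_i')$ and $v(b_i')$ have any parities prescribed in advance.
\end{proposition}

\begin{proposition} \label{prop:t}
There is an integer $\ell_0 \geq 2$, depending only on $m$, with the following property. Let $L$ be a number field, and assume that $a_i,b_i \in L^\times$ satisfy these conditions:

\noindent
{\rm (a)} all $a_i$ and $b_i$ are positive at every real place,

\noindent
{\rm (b)} $(a_i,b_i)_v=0$ for all $i$ and every finite place $v$ of residue characteristic at most $\ell_0$,

\noindent
{\rm (c)} there are finite places $w$ and $w'$ of residue characteristic greater than $\ell_0$ such that, for all $i$, the integers $w(a_i)$ and $w'(b_i)$ are odd, while $w(b_i)$ and $w'(a_i)$ are even.

\noindent
Then there is $t \in L \setminus \{-2, -3, \dots, -3m-1\}$ such that, for all $i$,
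$$\big(a_i (t+3i-1)(t+3i), \; b_i (t+3i+1)(t+3i)\big)=0.$$
\end{proposition}

\subsection{Proof of Proposition \ref{prop:s}} \label{ssec:proof_s}

The difficulty is that the $2$-adic fields $K$ have unbounded degree. The next lemma provides finitely many polynomials which work for all of them.

\begin{lemma} \label{lem:dyadic}
There is a finite set $\mathcal{P} \subset \Zz[S]$, depending only on $m$, with the following property. Let $K/\Qq_2$ be a finite extension, and let $\mathcal{X}$ be a set of at most $m$ characters $K^\times \to \{\pm 1\}$, each non-trivial on $\Oo_K^\times$. Then there is $s \in \Oo_K$ such that, for each $\chi \in \mathcal{X}$, some $P \in \mathcal{P}$ satisfies $P(s) \in \Oo_K^\times$ and $\chi(P(s))=-1$.
\end{lemma}

\begin{proof}
Choose $M$ with $2^M>m$, and monic polynomials $P_0, \dots, P_M \in \Zz[S]$ whose reductions modulo $2$ are irreducible and pairwise distinct. Let $D$ be the sum of their degrees, and set $C=D(2D+2)$. Let $\mathcal{P}$ consist of $P_0, \dots, P_M$ and of all polynomials of degree less than $C$ with coefficients in $\{0, \dots, 2^C-1\}$.

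Let $\pi$, $e$, and $f$ be a uniformizer, the ramification index, and the residue degree of $K$. Let $W \in \Zz[S]$ be a monic lift of the minimal polynomial of a generator of the residue field over $\Ff_2$. This generator has a lift $s_0$ such that $W(s_0)$ is a uniformizer: if a given lift fails, add $\pi$ to it. Set
$$\mathcal{D}=s_0+\pi\Oo_K \ \text{ if } f>D, \qquad \mathcal{D}=s_0+\pi^2\Oo_K \ \text{ if } f \leq D.$$
In the second case, $W(s)$ is a uniformizer for every $s \in \mathcal{D}$. At most one of the $P_l$ is congruent to $W$ modulo $2$. After renumbering, $P_1, \dots, P_M$ therefore take unit values on $\mathcal{D}$.

Let $\chi \in \mathcal{X}$, and let $c$ be the least positive integer such that $\chi$ is trivial on $1+\pi^c\Oo_K$. We have $2 \leq c \leq 2e+1$, because the multiplicative group of the residue field has odd order and $1+\pi^{2e+1}\Oo_K$ consists of squares. We distinguish two cases.

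\vspace{1mm}

\noindent
{\it First case: $f \leq D$ and $c \leq 2D+2$.} Let $s \in \mathcal{D}$. Every class modulo $\pi^c$ is represented by a sum $\sum_{j<c} W_j(s)W(s)^j$, where the $W_j \in \Zz[S]$ have degree less than $f$. This is the value at $s$ of an integer polynomial of degree less than $cf \leq C$, whose coefficients we may reduce modulo $2^C$. Hence the values $P(s)$, $P \in \mathcal{P}$, cover $\Oo_K/\pi^c\Oo_K$. So {\it every} $s \in \mathcal{D}$ is suitable for $\chi$.

\vspace{1mm}

\noindent
{\it Second case: $f>D$ or $c \geq 2D+3$.} Let $P$ be the product of a non-empty subset of $\{P_1, \dots, P_M\}$. We claim that $\chi(P(s))$ has average zero on $\mathcal{D}$ for the Haar measure.

The reduction of $P$ is squarefree and non-constant, so the reduction of the derivative $P'$ is non-zero, of degree less than $D$. Let $\nu$ be the multiplicity of the reduction of $W$ in it. If $f>D$, then $\nu=0$. Otherwise, $\nu<D<e$, since $2e+1 \geq c \geq 2D+3$. Either way, $v(P'(s))=\nu$ for all $s \in \mathcal{D}$.

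Set $j=c-1-\nu$. Then $2j \geq c$ and $j \geq 1$, with $j \geq 2$ if $f \leq D$. For $s \in \mathcal{D}$ and $x \in \Oo_K$, we thus have $s+\pi^jx \in \mathcal{D}$ and
$$P(s+\pi^jx) \equiv P(s)\Big(1+\pi^j x \, \frac{P'(s)}{P(s)}\Big) \pmod{\pi^c}.$$
As $x$ runs over $\Oo_K/\pi\Oo_K$, the last factor runs once over $(1+\pi^{c-1}\Oo_K)/(1+\pi^c\Oo_K)$, on which $\chi$ is non-trivial. This proves the claim.

It follows that the signs $\chi(P_1(s)), \dots, \chi(P_M(s))$ are independent and uniformly distributed on $\mathcal{D}$. So they are all equal to $1$ on a subset of relative measure $2^{-M}$.

\vspace{1mm}

Since $m2^{-M}<1$, some $s \in \mathcal{D}$ is suitable for all $\chi \in \mathcal{X}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:s}]
Enlarge the set $\mathcal{P}$ of Lemma \ref{lem:dyadic} so that it contains $1$, $-1$, and $S$. We first construct a single tuple of polynomials which imitates every tuple in $\mathcal{P}^{2m}$ on some disc.

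List these tuples as $(P_{1,\lambda}, \dots, P_{2m,\lambda})$, $\lambda=1, \dots, R$, and let $N$ bound the degrees in $\mathcal{P}$. Choose $E_1, \dots, E_R \in \Qq[S]$ such that, modulo $(S-\lambda)^{N+1}$, we have $E_\lambda \equiv 1$ and $E_\mu \equiv 0$ for $\mu \neq \lambda$. Let $D_0$ be a common denominator of their coefficients. Set $\varpi=8\prod_{\ell \in \Sigma} \ell$ and $\rho=D_0\varpi$, and define
$$H_j(S)=\sum_{\mu=1}^R E_\mu(S) \, P_{j,\mu}\Big(\frac{S-\mu}{\rho}\Big) \qquad (1 \leq j \leq 2m).$$
The polynomials $E_\lambda(\lambda+\rho S)-1$ and $E_\mu(\lambda+\rho S)$, $\mu \neq \lambda$, lie in $D_0^{-1}\rho^{N+1}S \, \Zz[S]$. Moreover, $P_{j,\mu}(S+(\lambda-\mu)/\rho)$ lies in $\rho^{-N}\Zz[S]$. Hence
\begin{equation} \label{eq:glue}
H_j(\lambda+\rho S)-P_{j,\lambda}(S) \in \varpi S \, \Zz[S] \quad \text{for all } j \text{ and } \lambda.
\end{equation}
Take $g_i=H_{2i-1}$ and $h_i=H_{2i}$.

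\vspace{1mm}

\noindent
(1) By \eqref{eq:glue}, we have $H_j(\lambda)=P_{j,\lambda}(0)$. So every vector in $\{\pm 1\}^{2m}$ is a value of $(H_1, \dots, H_{2m})$. In particular, the $H_j$ are non-zero.

\vspace{1mm}

\noindent
(2) Let $i$ be such that $(a_i,b_i) \neq 0$. Then one of the characters $(a_i,\cdot)$ and $(\cdot,b_i)$ is non-trivial on $\Oo_K^\times$. Indeed, if $(\cdot,b_i)$ is trivial on units, then $K(\sqrt{b_i})/K$ is unramified, so $b_i$ is a unit times a square, and $(a_i,\cdot)$ is non-zero on this unit.

Choose such a character for each of these $i$, and let $s_1$ be given by Lemma \ref{lem:dyadic}. If $(a_i,P(s_1)) \neq 0$, then $(a_i,b_iP(s_1))=0$, and similarly with $a_i$ and $b_i$ exchanged. Using the polynomial $1$ in all the other positions, we get $\lambda$ such that all $P_{j,\lambda}(s_1)$ are units and
$$\big(a_iP_{2i-1,\lambda}(s_1), \, b_iP_{2i,\lambda}(s_1)\big)=0 \quad \text{for all } i.$$
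By \eqref{eq:glue}, the quotient $H_j(\lambda+\rho s_1)/P_{j,\lambda}(s_1)$ lies in $1+8\Oo_K$, and hence is a square. So $s=\lambda+\rho s_1$ is as required.

\vspace{1mm}

\noindent
(3) Let $\pi$ be a uniformizer of $K$. For a tuple with entries in $\{1,S\}$, \eqref{eq:glue} shows that $H_j(\lambda+\rho\pi)$ has valuation $0$ if $P_{j,\lambda}=1$, and $1$ if $P_{j,\lambda}=S$. All parities thus occur.
\end{proof}

\subsection{Proof of Proposition \ref{prop:t}} \label{ssec:proof_t}

This is an instance of the fibration method of Colliot-Th\'el\`ene and Sansuc \cite{CS82}, in the unconditional form based on additive combinatorics that is due to \cite{BMS14, HSW14} over $\Qq$ and to \cite{Kai23} over number fields. We give a direct argument, in which condition (c) removes the Brauer--Manin obstruction.

By Weil's bound for character sums, there is $\ell_0 \geq 3m+1$ with this property: in every finite field of characteristic greater than $\ell_0$, there is $x$ such that $x+2, \dots, x+3m+1$ are non-zero and have any prescribed quadratic characters.

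We look for $t$ in the form $\lambda/\mu$. Set
$$\xi_i=\lambda+(3i-1)\mu, \qquad \eta_i=\lambda+(3i+1)\mu, \qquad \zeta_i=\lambda+3i\mu.$$
The class which has to vanish is $\mathcal{A}_i=(a_i\xi_i\zeta_i, \, b_i\eta_i\zeta_i)$. Since $\xi_i+\eta_i=2\zeta_i$, we have $(2\xi_i\zeta_i, 2\eta_i\zeta_i)=0$. Using also $(2,2)=0$, bilinearity gives
\begin{equation} \label{eq:expand}
\mathcal{A}_i=(a_i,b_i)+(\xi_i,2b_i)+(\eta_i,2a_i)+(\zeta_i,a_ib_i).
\end{equation}
By (a), all four terms vanish at the archimedean places, whatever $\lambda$ and $\mu$ are.

Let $\Sigma'$ be a finite set of prime numbers which contains those up to $\ell_0$, and those below a place where some $a_i$ or $b_i$ is not a unit. Let $\mathcal{S}$ be the set of places of $L$ above $\Sigma'$. It contains $w$ and $w'$.

\vspace{1mm}

\noindent
{\it Local choices.} For each $v \in \mathcal{S}$, we choose integers $\lambda_v, \mu_v$ of $L_v$ at which all $\xi_i, \eta_i, \zeta_i$ are units. We denote by
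$$\sigma_{i,v}=\big((\xi_i,2b_i)_v, \, (\eta_i,2a_i)_v, \, (\zeta_i,a_ib_i)_v\big) \in \Ff_2^3$$
the resulting vectors. We require the following two conditions, for all $i$:

\noindent
(i) for each $v \in \mathcal{S}$, the entries of $\sigma_{i,v}$ sum to $(a_i,b_i)_v$,

\noindent
(ii) $\sum_{v \in \mathcal{S}} \sigma_{i,v}=0$.

If $v$ has residue characteristic at most $\ell_0$, take $(\lambda_v,\mu_v)=(1,0)$. Then $\sigma_{i,v}=0$, and (i) holds by (b). At the other places of $\mathcal{S}$, take $\mu_v=1$. By the choice of $\ell_0$, we can then choose $\lambda_v$ so that $\sigma_{i,v}$ is any vector of the form
$$\big(x_1 v(b_i), \, x_2 v(a_i), \, x_3 v(a_ib_i)\big), \qquad x_1,x_2,x_3 \in \Ff_2,$$
independently for the various $i$. If $v(a_i)$ and $v(b_i)$ are both even, then $(a_i,b_i)_v=0$ and (i) is automatic. If not, (i) can clearly be achieved.

Once (i) holds, reciprocity for $(a_i,b_i)$ shows that the entries of $\sum_{v \in \mathcal{S}} \sigma_{i,v}$ sum to zero. By (c), we may add $(0,1,1)$ to $\sigma_{i,w}$, or $(1,0,1)$ to $\sigma_{i,w'}$, without affecting (i). These two vectors span the space of vectors with sum zero. So (ii) can be achieved too.

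\vspace{1mm}

\noindent
{\it Global choice.} By the Chinese remainder theorem, there are $\lambda_0,\mu_0 \in \Oo_L$ and a positive integer $N$, whose set of prime factors is $\Sigma'$, with the following property. Whenever $(\lambda,\mu) \equiv (\lambda_0,\mu_0)$ modulo $N$, the elements $\xi_i,\eta_i,\zeta_i$ are units at every $v \in \mathcal{S}$, lying in the same square classes as for $(\lambda_v,\mu_v)$, and $\mu$ is a unit at $w$.

Substitute $\lambda=\lambda_0+NX_1$ and $\mu=\mu_0+NX_2$. The $3m$ polynomials $\xi_i,\eta_i,\zeta_i$ then have pairwise independent linear parts. They take unit values at the primes dividing $N$. At any other prime, they do so when $(\lambda,\mu) \equiv (1,0)$. By Theorem \ref{thm:kai}, we can therefore choose $(\lambda,\mu)$ in our congruence class so that each of $\xi_i,\eta_i,\zeta_i$ generates a power of a maximal ideal.

The class $(\xi_i,2b_i)$ vanishes at every place outside $\mathcal{S}$, except possibly at the single prime dividing $\xi_i$. By (ii) and reciprocity, it vanishes there too. The same argument applies to $(\eta_i,2a_i)$ and $(\zeta_i,a_ib_i)$. As $(a_i,b_i)$ also vanishes outside $\mathcal{S}$, so does $\mathcal{A}_i$, by \eqref{eq:expand}. At the places of $\mathcal{S}$, it vanishes by (i). Hence $\mathcal{A}_i=0$, and $t=\lambda/\mu$ is as required. \qed

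\subsection{Proofs of Theorem \ref{thm:explicit} and Theorem \ref{thm:intro_2}} \label{ssec:proof_upper}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\ell_0$ be as in Proposition \ref{prop:t}, and pick two distinct primes $\ell_1,\ell_2>\ell_0$. Let $g_i,h_i$ be given by Proposition \ref{prop:s}, where $\Sigma$ consists of $\ell_1$, $\ell_2$, and the primes up to $\ell_0$.

Given $L$ and $a_i,b_i$, choose places $w$ above $\ell_1$ and $w'$ above $\ell_2$. The conclusions of Proposition \ref{prop:s} are open conditions on $s$. By weak approximation, there is then $s \in L$ such that the elements $a_ig_i(s)$ and $b_ih_i(s)$ satisfy (a), (b), and (c) of Proposition \ref{prop:t}. To get (b) at the odd places, prescribe even valuations. Let $t$ be given by that proposition, and set
$$a_i''=a_ig_i(s)(t+3i-1)(t+3i), \qquad b_i''=b_ih_i(s)(t+3i+1)(t+3i).$$
As $(a_i'',b_i'')=0$, there are $x_i,y_i \in L^\times$ with $a_i''x_i^2+b_i''y_i^2=1$. Take $u_i=a_i''x_i^2$. Then $1-u_i=b_i''y_i^2$, and the conclusion follows.
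\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro_2}]
Let $m=\lceil n/2 \rceil$, and let $P$ be the product over $i$ of the polynomials
$$Y^2-U_i \, g_i(S)(T+3i-1)(T+3i) \quad \text{and} \quad Y^2-(1-U_i) \, h_i(S)(T+3i+1)(T+3i),$$
where one factor is left out if $n$ is odd. Its parameters are $S,T,U_1, \dots, U_m$. Each radicand is divisible exactly once by one of the primes $U_i$ or $1-U_i$, which divides no other radicand. So $P$ is separable of group $(\Zz/2\Zz)^n$. It has the required specializations by Theorem \ref{thm:explicit}. The upper bound on the arithmetic dimension now follows from Lemma \ref{lem:poly}, and the lower bound from Theorem \ref{thm:intro_1}.
\end{proof}

\section{The case of a single number field} \label{sec:single}

We end with two remarks on the parametric dimension, and a question.

\begin{remark}
The expectation of \cite{KN22} that $\pd_k(G)$ is unbounded for fixed $k$ is stronger than a positive answer to Question \ref{q:intro}, and we leave it open. A fixed number field has only finitely many primes above $p$, and each completion has only finitely many $G$-extensions. A family of large degree can account for all of them, so the obstruction of \S\ref{sec:lower} does not apply to it. What survives over a single field $L$ is Corollary \ref{cor:degree}: the degree of an $L$-parametric polynomial with fewer than $\sum_i (1-1/q_i)$ parameters must tend to infinity with the ramification of $L$ at $p$.
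\end{remark}

\begin{remark}
On the other hand, the parameter $S$ is not needed over a fixed number field $k$. Conditions (a), (b), and (c) of Proposition \ref{prop:t} only involve square classes at finitely many places of $k$, once $w$ and $w'$ are fixed. By weak approximation, they can always be met after multiplying the $a_i$ and $b_i$ by elements of a fixed finite subset of $k^\times$. Using these constants in place of $g_i(S)$ and $h_i(S)$, we obtain finitely many polynomials which together give
$$\pd_k((\Zz/2\Zz)^n) \leq \lceil n/2 \rceil+1.$$
\end{remark}

Finally, Theorem \ref{thm:intro_1} is sharp up to a constant for $(\Zz/2\Zz)^n$, and gives the exact value for $(\Zz/p\Zz)^n$ when $p>n$ and $\mu_p \subset k$. This suggests the following.

\begin{question}
Let $p$ be an odd prime and $k$ a number field containing $\mu_p$. Is it true that $\ad_k((\Zz/p\Zz)^n)=(1-1/p)\,n+O(1)$ as $n \to \infty$?
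\end{question}

\end{document}
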